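\documentclass[floatfix,amsmath,amssymb,aps,twocolumn,prl]{revtex4}

\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\renewcommand{\k}{{\bf k}}
\newcommand{\p}{{\bf p}}
\newcommand{\eb}{\epsilon_b}
\newcommand{\op}{\omega_z}
\newcommand{\nn}{\nonumber}
\newcommand{\E}{{\cal E}}
\newcommand{\A}{{\cal A}}
\newcommand{\CC}{{\cal C}}
\newcommand{\GG}{{\cal G}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Clusters of every size at every mass ratio in a
quasi-two-dimensional Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study $N$ identical fermions of mass $m_\up$ and one
distinguishable atom of mass $m_\down$ with short-range $s$-wave
interactions in a harmonic quasi-two-dimensional (quasi-2D) trap. The
known clusters of this system require heavy fermions: in the 2D limit
a tetramer needs $m_\up/m_\down>3.38$, and the threshold is predicted
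to grow as $N^2$. We show that the threshold disappears if the cluster
carries transverse oscillator quanta, whose number is conserved in the
2D limit. Using a sum rule for fermion exchange, we prove that the
limiting $N+1$ equation has bound states for every $N$ and every mass
ratio, equal masses included. Three quanta always suffice to bind a
tetramer. At finite confinement, clusters with two or more quanta are
resonances whose widths vanish in the 2D limit.
\end{abstract}

\maketitle

The phases available to a dilute Fermi mixture depend on which bound
clusters its atoms can form. If clusters larger than pairs exist, they
compete with pairing and can become the quasiparticles of a polarized
gas~\cite{Mathy,Orso}. The simplest setting for this question is the
$N+1$ problem, in which $N$ identical fermions of mass $m_\up$ are
attracted to a single atom of mass $m_\down$.

Pauli exclusion opposes such binding, and the universal clusters found
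so far appear only above a critical mass ratio $m_\up/m_\down$. In 3D
the trimer, tetramer and pentamer require 8.17, 8.86 and
9.67~\cite{KM,Blume,BP}. In 2D the trimer threshold falls to
3.33~\cite{PP}. Levinsen and Parish~\cite{LP} formulated the $N+1$
problem in a quasi-2D trap, found a tetramer above a mass ratio of 5.0
in the 2D limit, and conjectured that larger clusters follow at larger
mass ratios. Liu, Peng and Cui~\cite{LPC} later found a lower tetramer
at 3.38 and a pentamer at 5.14, and mean-field theory gives a
threshold of $1.074N^2$ at large $N$~\cite{GTP}. The effects of finite
confinement and resonance width have also been
computed~\cite{LSZC,SC}. These 2D thresholds all refer to states that
reduce to the transverse ground state as the trap is tightened.

In this Letter, we keep the trap and the interaction of
Ref.~\cite{LP}, and take the same 2D limit, but let the cluster carry
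$Q$ transverse quanta. The number $Q$ is conserved in this limit, and
each value defines a universal 2D problem. We find that $N+1$ clusters
are then bound for {\em every} $N$ at {\em every} mass ratio. In
particular, a tetramer with $Q=3$ exists even if the fermions are no
heavier than the fourth atom. The new states are excited states of the
trap, so the $Q=0$ thresholds quoted above are unaffected. At finite
confinement they can decay by releasing two quanta, at a rate that
vanishes in the 2D limit.

We proceed by induction on $N$. A slow fermion attaches to a cluster
whenever a certain exchange amplitude is not repulsive, since any net
attraction binds in 2D~\cite{Simon}. We show that these amplitudes
obey a sum rule that prevents them from being repulsive in all
transverse channels. The combination of an orbital quantum number with
weak binding recalls the argument of Avron, Herbst and Simon for
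negative ions in a magnetic field~\cite{AHS}, although here there is
no long-range force. The idea that transverse motion can carry the
antisymmetry of fermions is known from bilayers~\cite{Nishida} and
from experiments on $p$-wave gases in excited
bands~\cite{Jackson,Dale}. Equal-mass clusters have also been found
numerically in a flat-band lattice model~\cite{Iskin}.

Both species are confined along $z$ with the same frequency $\op$, so
the center of mass separates and is discarded. We subtract the
zero-point energy and set $\hbar=2m_r=1$, where $m_r$ is the
$\up\down$ reduced mass. The masses then enter only through
$\alpha=m_\up/(m_\up+m_\down)$, with $0<\alpha<1$. Along each
Cartesian axis, the mass-weighted relative coordinates form an
$N$-dimensional Euclidean space $S_N$. The separation between fermion
$i$ and the $\down$ atom is the component along a unit vector $e_i$,
and $e_i\cdot e_j=\alpha$ for $i\neq j$. In terms of the fermion
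momenta $\k_i$, the in-plane kinetic energy is
\begin{eqnarray}
\E_N&=&\Big|\sum_i\k_ie_i\Big|^2
=\sum_ik_i^2+2\alpha\sum_{i<j}\k_i\cdot\k_j\nn\\
&\geq&(1-\alpha)\sum_ik_i^2 .
\label{eq:kin}
\end{eqnarray}
The transverse motion is an isotropic oscillator on $S_N$ with energy
$\op\hat Q$. The operator $b^\dagger(e)$, which is linear in $e$,
creates a quantum along $e\in S_N$. The exchange $P_{ij}$ swaps $\k_i$
and $\k_j$, and acts on the oscillator by the reflection that swaps
$e_i$ and $e_j$.

For a pair whose relative motion has energy $-W$, the quasi-2D
$T$-matrix~\cite{PS,BDZ,LP} is $-4\pi/D_\omega(W)$, with
\begin{equation}
D_\omega(W)=\sum_{n\ {\rm even}}c_n\ln\frac{W+n\op}{\eb+n\op}
+r(W-\eb).
\label{eq:Dw}
\end{equation}
Here $\eb$ is the dimer binding energy, $c_0=1$ and
$c_n=(n-1)!!/n!!$. The series follows from the integral representation
in Ref.~\cite{LP} on inserting
$(1-e^{-2u})^{-1/2}=\sum c_ne^{-nu}$. The last term allows for a
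resonance with range parameter $R^*$~\cite{Petrov}, through
$r=\sqrt{2\pi}R^*l_z\geq0$ with $l_z=\op^{-1/2}$. The zero-range
interaction is the case $r=0$.

A state of the $N+1$ system is determined by the amplitude
$f(\k_2,\ldots,\k_N)$ for fermion 1 to be in contact with the $\down$
atom. The values of $f$ are oscillator states with no quanta along
$e_1$, and $f$ is antisymmetric in the fermions $2,\ldots,N$. When
$P_{1j}$ acts on $f$, we view $f$ as a function of all $N$ momenta
that does not depend on $\k_1$. In this basis the
Skorniakov--Ter-Martirosian equation~\cite{STM} of Ref.~\cite{LP} at
energy $E$ reads $\Phi^\omega f=0$, where
\begin{eqnarray}
\Phi^\omega&=&D_\omega\big(\min_{\k_1}\E_N+\op\hat Q-E\big)\nn\\
&&+\sum_{j=2}^N\CC\int\frac{d^2k_1}{\pi}\,
\frac{1}{\E_N+\op\hat Q-E}\,P_{1j}\,\CC^\dagger .
\label{eq:full}
\end{eqnarray}
The contact operator
$\CC=\sum_{n\ {\rm even}}(-1)^{n/2}\sqrt{c_n}\,|0\rangle\langle n|$
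acts on the mode $e_1$. It changes $\hat Q$ only by even numbers.

To take the 2D limit, we put $E=Q\op-B$ and let $\op\to\infty$ at
fixed $B$, $\eb$ and $r$. Write $\ell=\ln(\op/\eb)$. For even
$n\geq2$, the components of $f$ with $Q+n$ and $Q-n$ quanta are
multiplied in Eq.~(\ref{eq:full}) by
\begin{equation}
\ell+nr\op\quad{\rm and}\quad(1-c_n)\ell-nr\op ,
\label{eq:off}
\end{equation}
respectively, up to terms of order one. Both coefficients diverge in
magnitude, so these components drop out. In the remaining component,
propagators containing extra quanta are of order $1/\op$. We are left
with $\Phi_N(B)f=0$, where
\begin{eqnarray}
\Phi_N(B)&=&D(W)+\sum_{j=2}^NX_j ,\label{eq:Phi}\\
D(W)&=&\ln(W/\eb)+r(W-\eb),\nn\\
X_jf&=&\Pi_1\int\frac{d^2k_1}{\pi}\,\frac{P_{1j}f}{B+\E_N}.\nn
\end{eqnarray}
Here $W=B+\min_{\k_1}\E_N$, and $\Pi_i$ projects on states with no
quanta along $e_i$. The corresponding wavefunction is
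\begin{equation}
\Psi=\frac{1}{B+\E_N}\Big(1-\sum_{j=2}^NP_{1j}\Big)f .
\label{eq:Psi}
\end{equation}
It is nonzero whenever $f$ is, because only the first term in the
bracket survives at large $k_1$. The operator $\Phi_N$ commutes with
$\hat Q$, and for $Q=r=0$ it gives the 2D equation solved in
Refs.~\cite{PP,LP,LPC}. As in Ref.~\cite{LP}, we have taken the limit
term by term. We first derive exact consequences of
Eq.~(\ref{eq:Phi}), and return to finite confinement afterwards.

Each $X_j$ is Hermitian, and Eq.~(\ref{eq:kin}) together with
Hilbert's inequality gives $\|X_j\|\leq\pi/(1-\alpha)$. As for
$Q=0$~\cite{DFT,GL}, the problem therefore has a variational form.
Indeed, $d\Phi_N/dB$ is a bounded operator with
\begin{equation}
\frac{d}{dB}\langle f,\Phi_Nf\rangle
=\frac{\|\Psi\|^2}{\pi N}+r\|f\|^2\geq0 .
\label{eq:mono}
\end{equation}
The bottom $\lambda_N(B)$ of the spectrum of $\Phi_N(B)$, taken over
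all $Q$, is thus continuous and nondecreasing, and it tends to
$+\infty$ with $B$. We denote its largest zero by $B_N$, so that
$B_1=\eb$. No cluster of $N$ fermions is bound by more than $B_N$,
whatever its $Q$. Our main result is as follows.

{\em For every mass ratio and every $r\geq0$, all the $B_N$ exist and}
\begin{equation}
\eb=B_1<B_2<B_3<\cdots .
\label{eq:main}
\end{equation}
{\em Each $B_N$ is attained by a normalizable solution of
$\Phi_Nf=0$. For each $N\geq2$, normalizable solutions with
$B>B_{N-1}$ exist for infinitely many $Q$. For the tetramer, $N=3$,
they exist for every odd $Q\geq3$.}

A solution with $B>B_{N-1}$ lies below all breakup thresholds of its
sector, however the $Q$ quanta are shared among the fragments.

The proof uses one technical fact, established in Appendix~A. If
$B>B_{N-1}$, then the spectrum of $\Phi_N(B)$ is discrete below some
positive number, and its zero modes decay exponentially with the
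in-plane distances. It is therefore enough to find an amplitude on
which $\Phi_{N+1}(B_N)$ has a negative expectation value. Then
$\lambda_{N+1}$ has its largest zero at some $B_{N+1}>B_N$, and this
zero is an eigenvalue. The same reasoning applies within a sector of
fixed $Q$ or angular momentum.

Suppose, then, that $f$ is a zero mode of $\Phi_N(B)$ at $B=B_N$, with
$Q$ quanta and wavefunction $\Psi$. The induction starts from the
dimer, for which $f$ is a constant and $Q=0$. We add a fermion with
momentum $\k\equiv\k_{N+1}$ and write
\begin{equation}
e_{N+1}=\beta\sum_{i=1}^Ne_i+\sqrt\gamma\,u,\qquad
\beta=\frac{m_\up}{Nm_\up+m_\down},
\label{eq:u}
\end{equation}
with $\gamma=1-N\alpha\beta>0$. The unit vector $u$ is orthogonal to
$S_N$ and describes the motion of the new atom relative to the
cluster. It follows that
\begin{equation}
\E_{N+1}=\E_N(\k_1+\beta\k,\ldots,\k_N+\beta\k)+\gamma k^2 .
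\label{eq:shift}
\end{equation}
We place $q$ quanta in the mode $u$ and define
\begin{equation}
g=\chi(k)\,f(\k_2+\beta\k,\ldots,\k_N+\beta\k)\otimes|q\rangle .
\end{equation}
Here $\chi=1/(\pi\Lambda k^2)$ for $e^{-\Lambda}\delta^2<k^2<\delta^2$
and $\chi=0$ otherwise, so that
\[
\int d^2k\,\chi=1,\qquad\int d^2k\,k^2\chi^2=\frac1{\pi\Lambda}.
\]
The antisymmetrized amplitude is $\A g$, with
$\A=1-\sum_{j=2}^NP_{j,N+1}$. We shall let $\delta\to0$ at fixed
$\Lambda$. In this limit $\chi$ tends to a delta function, while
$\|\chi\|=O(1/\delta)$ and $\|k^2\chi\|=O(\delta)$.

Since $\Phi_{N+1}$ commutes with permutations of the fermions
$2,\ldots,N+1$, every antisymmetric amplitude $h$ satisfies
\begin{equation}
\langle h,\Phi_{N+1}\A g\rangle
=N\langle h,g_1\rangle+N\langle h,X_{N+1}g\rangle .
\label{eq:split}
\end{equation}
By Eq.~(\ref{eq:shift}), $g_1$ is obtained from $g$ on replacing $f$
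by $\Phi_N(B+\gamma k^2)f$. The latter has norm $O(k^2)$, because
$\Phi_N(B)f=0$. Hence $\|g_1\|=O(\delta)$ and
$\langle g,g_1\rangle\leq C/\Lambda$, with $C$ independent of $\delta$
and $\Lambda$. The overlap $\langle P_{j,N+1}g,g_1\rangle$ receives
contributions only from $k,k_j<\delta$. It is therefore bounded by
$\|g_1\|\|\chi\|=O(1)$ times the norm of $f$ on the region
$k_j<2\delta$, and it tends to zero. Thus the first term of
Eq.~(\ref{eq:split}) contributes at most $NC/\Lambda$ for $h=\A g$.

For the second term, put $P=P_{1,N+1}$. The identity
$P_{j,N+1}P=PP_{1j}$ gives
\[
\langle\A g,X_{N+1}g\rangle=\frac1\pi\int\prod_{i=1}^{N+1}d^2k_i\,
\frac{\big(Pg,(1-\sum_{j=2}^NP_{1j})g\big)}{B+\E_{N+1}},
\]
where $(\cdot,\cdot)$ is the scalar product of oscillator states. The
integrand contains the factor $\chi(k_1)\chi(k)$, which sets
$\k_1=\k=0$ as $\delta\to0$. This limit is allowed because the
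propagator is square integrable in each $\k_j$, and because
exponential decay makes $f$ continuous in any one momentum as a
square-integrable function of the others. By Eq.~(\ref{eq:Psi}), the
real part tends to the exchange amplitude
\begin{equation}
V_q=\frac1\pi\re\!\int\prod_{i=2}^Nd^2k_i\,
\Big(P\big[f\otimes|q\rangle\big],\,
\Psi|_{\k_1=0}\otimes|q\rangle\Big).
\label{eq:V}
\end{equation}
If $V_q<0$, the expectation value of $\Phi_{N+1}(B_N)$ in $\A g$ is
negative for large $\Lambda$ and small $\delta$, and the extra fermion
is bound.

It is also bound if $V_q=0$, by a second-order effect. For a fixed
antisymmetric $h$ of compact support in momentum, the same identity
shows that Eq.~(\ref{eq:split}) tends to $\langle h,\Sigma\rangle$,
where
\[
\Sigma=\frac1\pi\Pi_1P\big[\Psi\otimes|q\rangle\big]
=\frac1\pi P\,\Pi_{N+1}\big[\Psi\otimes|q\rangle\big]
\]
is itself antisymmetric. Now $\Pi_{N+1}$ acts on a polynomial in the
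$b^\dagger(e)$ by projecting each $e$ orthogonally to $e_{N+1}$. By
Eq.~(\ref{eq:u}), this projection is one-to-one on $S_N$, since
$\gamma>0$, and it does not annihilate $u$, since $\beta>0$. A product
of nonzero polynomials is nonzero, so $\Sigma\neq0$. We can thus
choose $h$, with $Q+q$ quanta, such that
$\langle h,\Sigma\rangle=-1$. As $\delta\to0$, the expectation value
in $\A g+th$ is then at most
\begin{equation}
N\Big(V_q+\frac C\Lambda\Big)-2t+t^2\langle h,\Phi_{N+1}h\rangle .
\end{equation}
For $V_q\leq0$, this is negative if we first take $t>0$ small and then
$\Lambda$ large.

It remains to show that $V_q\leq0$ for some $q$, although $f$ is
unknown. Let $v\in S_N$ be a unit vector orthogonal to
$e_2,\ldots,e_N$. The reflection $P$ fixes $e_2,\ldots,e_N$, so it
acts only in the plane of $v$ and $u$. Equation~(\ref{eq:u}) gives
$u\cdot Pu=-\beta$, and hence
\[
Pv=\beta v+\sigma u,\qquad Pu=\sigma v-\beta u,\qquad
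\sigma^2=1-\beta^2 .
\]
In particular, $P$ conserves the total number of quanta in these two
modes. Both states in Eq.~(\ref{eq:V}) have $q$ quanta along $u$, so
only components with the same number $a\leq Q$ of quanta along $v$ are
connected. Denoting these components by $f_a$ and $\Psi_a$, we have
\begin{eqnarray}
V_q&=&\sum_{a=0}^Q\tau_a\,\langle a,q|P|a,q\rangle ,\label{eq:Va}\\
\tau_a&=&\frac1\pi\re\!\int\prod_{i=2}^Nd^2k_i\,
\big(f_a,\Psi_a|_{\k_1=0}\big).\nn
\end{eqnarray}
The weights $\tau_a$ do not depend on $q$. The matrix element is the
coefficient of $v^au^q$ in $(\beta v+\sigma u)^a(\sigma v-\beta u)^q$,
namely
\begin{equation}
\langle a,q|P|a,q\rangle=(-\beta)^q\beta^a\sum_{j=0}^a
\binom aj\binom qj\Big(-\frac{\sigma^2}{\beta^2}\Big)^j .
\label{eq:M}
\end{equation}
Thus $(-\beta)^{-q}V_q$ is a polynomial in $q$ of degree at most $Q$.
Its finite difference of order $Q+1$ vanishes, which gives the sum
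rule
\begin{equation}
\sum_{j=0}^{Q+1}\binom{Q+1}{j}\beta^{-j}\,V_{q+j}=0,
\qquad q=0,1,2,\ldots
\label{eq:sum}
\end{equation}
All the coefficients are positive. Among any $Q+2$ consecutive
transverse channels, at least one therefore has $V_q\leq0$ and binds
the extra fermion. Hence $B_{N+1}>B_N$, and bound states occur in
infinitely many sectors. The zero modes at $B_{N+1}$ form a
finite-dimensional space invariant under $\hat Q$, so one of them has
a definite number of quanta. This closes the induction and proves
Eq.~(\ref{eq:main}).

To find which channels bind the tetramer, we need the deepest trimer.
For $N=2$ there is a single mode orthogonal to $e_1$, namely
$u_2=(e_2-\alpha e_1)/\sqrt\nu$ with $\nu=1-\alpha^2$. Its image
$u_1=P_{12}u_2$ satisfies $u_1\cdot u_2=-\alpha$. On an amplitude
$\phi(\k)$ with $Q$ quanta, we therefore have
$\Phi_2=D+(-\alpha)^QK$, where
\begin{equation}
K\phi(\k)=\int\frac{d^2p}{\pi}\,
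\frac{\phi(\p)}{B+k^2+p^2+2\alpha\k\cdot\p}.
\end{equation}
At $B=B_2$ we know that $D-\alpha K\geq0$. Since $K$ has a positive
kernel, a zero mode with $Q\geq2$ would violate this inequality on
$|\phi|$. For $Q=0$ we treat even and odd $\phi$ separately. The part
of the kernel that is even in $\k$ is
$\pi^{-1}\int_0^\infty dt\,e^{-t(B+k^2+p^2)}\cosh(2\alpha t\k\cdot\p)$.
This is a positive operator and $D>0$, so there is no even zero mode.
The odd part of the kernel is smaller in modulus than $\alpha$ times
the even part, so an odd zero mode would again violate the inequality
on $|\phi|$. The deepest trimer thus has $Q=1$. By the
Perron--Frobenius theorem, its $\phi$ is unique, positive and
rotationally invariant.

For this trimer $v=u_1$, $u_2=-\alpha v+\sqrt\nu\,e_2$, and
\[
\Psi=\frac{\phi(k_2)b^\dagger(u_2)-\phi(k_1)b^\dagger(u_1)}{B+\E_2}
\,|0\rangle .
\]
The weights in Eq.~(\ref{eq:Va}) are $\tau_0=\nu I_1$ and
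$\tau_1=\alpha^2I_1+\alpha I_2$, where
\[
I_1=\int\frac{d^2k}\pi\frac{\phi(k)^2}{B+k^2},\qquad
I_2=\int\frac{d^2k}\pi\frac{\phi(0)\phi(k)}{B+k^2}.
\]
The denominator of $K$ is at least $(1-\alpha)(B+p^2)$, and $D$
increases with $k$. The equation $D\phi=\alpha K\phi$ then gives
$\phi(k)\leq\phi(0)/(1-\alpha)$. Hence $I_2\geq(1-\alpha)I_1$ and
$\tau_1\geq\alpha I_1$. Using $\beta=\alpha/(1+\alpha)<1/2$, we find
for every even $q\geq2$
\begin{eqnarray}
V_q&=&\beta^{q-1}\big[\beta\tau_0-(q\sigma^2-\beta^2)\tau_1\big]\nn\\
&\leq&\beta^{q-1}\alpha I_1\big[(1-\alpha)-\tfrac54\big]<0 .
\end{eqnarray}
The trial amplitude $\A g$ is rotationally invariant. At every mass
ratio there are thus tetramers with zero in-plane angular momentum and
$Q=3,5,7,\ldots$, which completes the proof of our main result.

The argument gives no useful estimate of the separation energies,
which may be very small for light fermions or large $N$. They need not
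be small, however, as explicit bounds for $r=0$ show. For the trimer,
$W=B+\nu k^2$, and a Feynman parametrization gives
$KW^{-1}=y/(W-\nu B)$ with $y=\ln(W/\nu B)$. Therefore
\[
W(D-\alpha K)W^{-1}
=\ln\frac{\nu B}{\eb}+y-\frac{\alpha y}{1-e^{-y}} .
\]
The right-hand side increases with $y$, and at $k=0$ it equals
$\ln(B/\eb)+\alpha^{-1}\ln\nu$. At $B=B_2$ it cannot be positive
everywhere, since $(D-\alpha K)W^{-1}$ is orthogonal to $\phi>0$. It
follows that
\begin{equation}
B_2\leq\nu^{-1/\alpha}\,\eb .
\label{eq:B2}
\end{equation}

For the tetramer we try $f=e^{-W/2B}\,\Pi_1\Delta$. Here
$\Delta\propto\prod_{i<j}b^\dagger(e_i-e_j)|0\rangle$ is the only
antisymmetric oscillator state with $Q=3$. It has the fermions in the
trap levels 0, 1, 2 and the $\down$ atom in level 0. A pair in the
levels $(n,0)$ is in its relative ground state with probability
$\alpha^n$, so $\sum_i\Pi_i\Delta=(1+\alpha+\alpha^2)\Delta$. Since
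$\Pi_j\Delta=-P_{1j}\Pi_1\Delta$, the mean value of $P_{12}+P_{13}$ in
$\Pi_1\Delta$ is $-\alpha(1+\alpha)$. The momentum integrals are
Gaussian once the propagator is exponentiated, and they give
\begin{eqnarray}
\frac{\langle f,\Phi_3f\rangle}{\|f\|^2}
&=&\ln\frac B\eb+1-\alpha(1+\alpha)J,\label{eq:B3}\\
J&=&\int_0^\infty\frac{e^{-t}\,dt}{(1+t)(t^2+t+\nu/4)} .\nn
\end{eqnarray}
With $\mu=m_\up/m_\down$ and $\GG(x)=\int_0^\infty e^{-t}dt/(t+x)$,
partial fractions yield
\[
\alpha(1+\alpha)J=4\mu\,\GG(1)-(4\mu+2)\,\GG(\tfrac{1+\alpha}2)
+2\,\GG(\tfrac{1-\alpha}2).
\]
For the $^{40}$K-$^6$Li ratio $\mu=6.64$, the three values of $\GG$
are 0.59635, 0.62411 and 2.3634, and $\alpha(1+\alpha)J=2.741$.
Equations~(\ref{eq:B2}) and (\ref{eq:B3}) then give $B_2<5.06\,\eb$,
while the $Q=3$ tetramer has $B>5.69\,\eb$. It therefore lies more
than $0.6\,\eb$ below its lowest atom-trimer threshold. For
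comparison, the separation energies reported for the $Q=0$ tetramer in
this mixture are of order $0.1\,\eb$~\cite{SC}.

Away from the 2D limit only the parity of $Q$ is conserved, and
clusters with $Q\geq2$ become resonances. A pair can collide in its
second relative level and convert the energy $2\op$ into in-plane
motion. The amplitude for this process is suppressed by the second
coefficient in Eq.~(\ref{eq:off}). The golden rule then gives a width
of order $\eb/\ell^2$ for $r=0$, and a width proportional to
$(l_z/R^*)^2$ when $R^*/l_z\gg\ell$. These are perturbative estimates
at fixed $N$ and mass ratio. For $r>0$, Appendix~B proves from the
full quasi-2D Hamiltonian that the lifetime of each cluster, in units
of $1/\eb$, diverges in the 2D limit. For $r=0$, the link to finite
confinement rests on the expansion leading to Eq.~(\ref{eq:Phi}).

To conclude, the critical mass ratios of the 2D $N+1$ problem belong
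to the transverse ground state. Once transverse quanta are admitted, a
single atom binds any number of identical fermions at any mass ratio,
and for $r=0$ the energies in units of $\eb$ depend on the mass ratio
alone. Equal-mass spin mixtures are a natural place to look for these
states, since their confinement frequencies agree automatically, and
fermions have already been prepared in excited transverse
bands~\cite{Jackson,Dale}. Narrow resonances should be the most
favorable, because for a broad resonance the widths fall only
logarithmically. The anharmonic shifts of the trap levels must also be
small compared with the separation energy.

The sum rule (\ref{eq:sum}) uses only the geometry of exchange and the
conservation of $Q$, so we expect the method to apply in other traps.
A cylindrical waveguide is of particular interest. There the quanta
can be given a common sense of rotation, and conservation of angular
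momentum should protect the clusters even at finite confinement. In
quasi-2D, it remains open whether a tetramer with $Q=1$, which parity
would make strictly stable, exists below the mass ratio 3.38.

\medskip
{\em Appendix A: Discrete spectrum and decay.} We adapt the
localization proof of the Hunziker--van Winter--Zhislin
theorem~\cite{CFKS} and Agmon's method~\cite{Agmon} to
$\Phi=\Phi_N(B)$ with $B>B_{N-1}\geq\eb$. We transform to in-plane
positions $x$ and represent oscillator states by their overlaps with
normalized coherent states $|w\rangle$. Both $x$ and $w$ are
orthogonal to $e_1$, and we write $Y=(x,w)$. The amplitudes form a
closed subspace of $L^2(dY)$. We extend $X_j$ by zero on its
orthogonal complement, and let $W=B-\nabla_x^2$ act on the whole
space. Up to constant factors, the kernel of $X_j$ and the
off-diagonal kernel of $\ln W$ have the moduli
\begin{eqnarray*}
&&e^{-|w-P_{1j}w'|^2/2}\int_0^\infty\frac{dt}{t^N}\,
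e^{-Bt-|x-P_{1j}x'|^2/4t},\\
&&\delta(w-w')\int_0^\infty\frac{dt}{t^N}\,e^{-Bt-|x-x'|^2/4t}.
\end{eqnarray*}
Let $s_j=e_j\cdot Y$, and let $Y_\perp$ be the part of $Y$ orthogonal
to $e_1$ and $e_j$. Then
\[
|Y-P_{1j}Y'|^2\geq|Y_\perp-Y'_\perp|^2
+\frac{|s_j|^2+|s_j'|^2}{1+\alpha},
\]
so $|Y-Y'|$ and $|s_j|$ are bounded by a constant times
$|Y-P_{1j}Y'|$. Multiplying the first kernel by $|s_j|$, or by
$|Y-Y'|^2e^{\kappa|Y-Y'|}$ with $\kappa$ small, thus costs at most a
constant factor and a halving of its exponents. The result is still a
bounded operator, by Hilbert's inequality for the $x$ part and Schur's
test for the $w$ part. The second kernel times
$|Y-Y'|^2e^{\kappa|Y-Y'|}$ is integrable in $x-x'$, so it too is
bounded. These bounds control the right-hand side of the identity
\begin{eqnarray}
&&\langle\theta f,\Phi\theta f\rangle
-\re\langle\theta^2f,\Phi f\rangle=r\|f\nabla_x\theta\|^2\nn\\
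&&\quad-\frac12\iint[\theta(Y)-\theta(Y')]^2
f^*(Y)\Phi(Y,Y')f(Y'),\qquad
\label{eq:IMS}
\end{eqnarray}
valid for bounded real Lipschitz functions $\theta$.

Let $\eta$ be a smooth step rising from 0 to 1 on $[1,2]$. Normalize
the functions $\prod_j[1-\eta(|s_j|/R)]$ and $\eta(|s_j|/R)$,
$j=2,\ldots,N$, so that their squares sum to one, and call them
$\theta_0$ and $\theta_j$. Their gradients are $O(1/R)$, and
$\theta_0$ has compact support. The function $\theta_jf$ vanishes for
$|s_j|<R$, so the expectation value of $X_j$ in it is
$O(1/R)\|f\|^2$. It is also antisymmetric in the fermions other than 1
and $j$. By Eq.~(\ref{eq:shift}), $\Phi-X_j$ acts as
$\Phi_{N-1}(B+\gamma k_j^2)$ on the subspace of amplitudes, and it
acts as $D(W)$ on the complement. On $\theta_jf$ it is therefore at
least $2c\equiv\min\{\lambda_{N-1}(B),D(B)\}>0$. Summing
Eq.~(\ref{eq:IMS}) over the partition and taking $R$ large, we obtain
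\begin{equation}
\langle f,\Phi f\rangle\geq c\|f\|^2-C\|\theta_0f\|^2 .
\label{eq:gap}
\end{equation}

Consider normalized amplitudes that tend weakly to zero with
$\langle f,\Phi f\rangle$ bounded. Since $D$ grows without bound,
their weight at large momenta is uniformly small. On amplitudes of
bounded momentum, multiplication by $\theta_0$ is a Hilbert--Schmidt
operator. Hence $\theta_0f\to0$, and Eq.~(\ref{eq:gap}) shows that the
spectrum below $c$ is discrete. Finally, let $\Phi f=0$ and
$\theta=e^{\kappa\min(|x|,T)}$. We have
\[
[\theta(Y)-\theta(Y')]^2\leq
\kappa^2|Y-Y'|^2e^{\kappa|Y-Y'|}\theta(Y)\theta(Y'),
\]
so Eqs.~(\ref{eq:IMS}) and (\ref{eq:gap}) give
$[c-O(\kappa^2)]\|\theta f\|^2\leq C\|\theta_0\theta f\|^2$. The
right-hand side stays bounded as $T\to\infty$. Thus $e^{\kappa|x|}f$
is square integrable for small $\kappa$.

\medskip
{\em Appendix B: Lifetime for $r>0$.} In this case
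Eq.~(\ref{eq:full}) derives from the two-channel Hamiltonian $H$, in
which $f$ is the closed-channel amplitude. States are pairs
$(\Psi,f)$, with squared norm given by the right-hand side of
Eq.~(\ref{eq:mono}). We use only that $H$ is self-adjoint and acts as
follows. On smooth states $(\Psi,0)$ that vanish near all contacts, it
is the free Hamiltonian. On $\psi_\omega=(\Psi_\omega,f)$, where $f$
has $Q$ quanta and compact support in momentum, $E=Q\op-B$ and
\[
\Psi_\omega=\Big(1-\sum_{j=2}^NP_{1j}\Big)
(\E_N+\op\hat Q-E)^{-1}\CC^\dagger f,
\]
it gives $(H-E)\psi_\omega=(0,\Phi^\omega f/r)$.

The terms $n\geq2$ of $\CC^\dagger$ contribute $O(1/\op)$ to
$\|\Psi_\omega\|^2$, because $\sum_{n\geq2}c_n/n$ converges. To bound
their contribution to $\Phi^\omega f$, write the propagator as
$\int_0^\infty dt\,e^{-t(B+\E_N+n\op)}$. By Eq.~(\ref{eq:kin}), the
in-plane factor of each exchange term has norm $O(t^{-1/2})$. The
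transverse factor is a fixed polynomial times a Gaussian, multiplied
by a function of the coordinate along $e_j$ with squared norm
\[
\sum_{n\geq2}c_ne^{-2n\op t}=(1-e^{-4\op t})^{-1/2}-1
\equiv m(\op t)^2 .
\]
The operator $\CC$ restricts this product to the hyperplane orthogonal
to $e_1$, on which the coordinate along $e_j$ remains free. The result
has norm $O(m)$. The whole contribution is thus bounded by a constant
times $\int dt\,t^{-1/2}m(\op t)=O(\op^{-1/2})$. Moreover,
$D_\omega\to D$ uniformly on the support of $f$. Hence
\begin{equation}
\psi_\omega\to\psi=(\Psi,f),\qquad
\Phi^\omega f\to\Phi_N(B)f+\rho ,
\label{eq:conv}
\end{equation}
where $\rho$ comes from the terms $n\geq2$ of $\CC$ and has fewer than
$Q$ quanta.

Let $G=(H-E-i)^{-1}$, so that $\|G\|\leq1$. For a state $\varphi$ of
either kind above with $Q'<Q$ quanta, $(H-Q'\op)\varphi$ stays
bounded. Applying $G$ to $(H-E-i)\varphi$ then shows that
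$G\varphi=O(1/\op)$. The limits of these states span a dense subspace
of the sector $Q'$, and so $G(0,\rho)\to0$. Applying $G$ to
$(H-E-i)\psi_\omega$ and using Eq.~(\ref{eq:conv}), we find
\[
\limsup_{\op\to\infty}\|\psi+iG\psi\|\leq\|\Phi_N(B)f\|/\sqrt r .
\]
By continuity, this extends to every $f$ in the domain of $D$ with $Q$
quanta. For a cluster the right-hand side vanishes, so
\[
\Big\langle\psi,\frac{(H-E)^2}{(H-E)^2+1}\,\psi\Big\rangle\to0 .
\]
The energy distribution of $\psi$ therefore concentrates at $E$, and
its survival probability tends to one uniformly on every bounded time
interval.

\end{document}
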